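\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\statement}[1]{\begin{center}\fbox{\parbox{0.92\hsize}{#1}}\end{center}}

\begin{document}

\title{From separation of conditions to the quantum theory of interacting spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A description of statistical data is separated if each part of the experiment enters through its own factor.
We show that, for Stern-Gerlach experiments, the spin matrices and the equation of motion can be deduced from such a description.
Under four conditions on the counts of a magnet with $n$ exits, a separated description needs at least $n^2$ numbers per source,
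and only the quantum theory of spin $(n-1)/2$ attains this bound.
For any number of such particles, with arbitrary spins, we determine the form of all reversible operations
that can be combined with rotations without producing negative frequencies.
Up to the sign convention for the outcomes, every reversible evolution obeys the von Neumann equation.
Positivity of the matrix describing the source is not assumed, and we give a necessary and sufficient condition for it to follow.
As a consequence we prove, in all finite dimensions and for discrete as well as continuous interactions,
the conjecture of de la Torre, Masanes, Short, and M\"uller
that a locally quantum theory in which every pair of systems can interact reversibly is quantum theory.
\end{abstract}

\maketitle

\section{Introduction}

Anyone who assembles an instrument from catalogue parts takes it for granted that each part has its own data sheet,
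and that the sheet stays valid whatever the part is connected to.
This expectation is more demanding than it looks.
A few parts can be combined in an unlimited number of ways, and the same few sheets must give sensible answers for all of them.

De Raedt, Katsnelson, Willsch, and Michielsen call the decomposition of a description into such independent pieces
``separation of conditions'' (SOC), and propose it as the origin of the quantum formalism~\cite{SOC}.
In this paper we work out the consequences of the following aspect of their proposal.
\statement{The description of a part must hold in every arrangement in which the part can be used.
None of these arrangements may be assigned a negative number of events.}

\subsection{Separated descriptions}

In Ref.~\cite{SOC}, which extends earlier work on two outcomes~\cite{RAED15},
the relative frequencies of a Stern-Gerlach (SG) experiment are written as
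\begin{equation}
f(k|\va,P)=\Tr F(P)M_k(\va).
\label{born}
\end{equation}
The matrix $F(P)$ describes the source $P$, and the projector $M_k(\va)$ describes exit $k$ of a magnet with direction $\va$.
Three steps between SOC and quantum theory are left incomplete.

First, the dependence of $M_k(\va)$ on $\va$ is imported from the quantum theory of angular momentum.
Second, the von Neumann equation is obtained by restricting attention to data for which the eigenvalues of $F$ are constant.
Whether SOC admits other evolutions is posed as an open question.
Third, $F$ is said to be positive semidefinite because the frequencies are nonnegative.
This inference is not valid, as we show by an example in Sec.~\ref{example}.

\subsection{Reconstructions of quantum theory}

Quantum theory can be derived from several sets of operational axioms~\cite{HARD01,DAKI09,MASA11,CHIR11,NAKA26}.
Recent routes use spectral decompositions with a symmetry between all frames of pure states~\cite{ZHOU26},
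entropic conditions on composite systems~\cite{ENTR26}, or an infinite hierarchy of teleportation tests~\cite{DMEL26}.
An SG experiment offers much less to work with, namely rotations in space and one type of magnet.
Rotations, together with further postulates, are known to single out spin $1/2$~\cite{MULL13}.
By themselves they allow many alternatives to Eq.~(\ref{born})~\cite{GALL17}.
For rotations about one axis, even a bound on the spin allows nonquantum data from spin $3/2$ onwards~\cite{ALOY23}.

The closest earlier result is that of de la Torre, Masanes, Short, and M\"uller~\cite{TORR12}.
They assume that each single system is a qubit with all its states, measurements, and unitary transformations,
and that joint states are determined by local measurements.
For identical qubits, they prove that one continuous reversible interaction forces the composite systems to be quantum.
They point out that their proof does not readily extend to higher dimensions or to discrete transformations,
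and conjecture that quantum theory is the only locally quantum theory with a reversible interaction between any pair of systems.
We are not aware of an earlier proof of this conjecture.

From Ref.~\cite{TORR12} we borrow the ideas of expanding probabilities near the identity
and of decomposing the generators with the local symmetry group.
That partial transposition gives a ``mirror'' version of quantum theory was noted in Ref.~\cite{DAKI09}.

\subsection{Preview of the main result}

Our main result, Result~2, concerns any number of particles with arbitrary spins.
Consider a group of linear maps of $F$ that contains the rotations of the individual particles.
Assume only that particles prepared by SG magnets, subjected to one of these maps,
and analyzed by SG magnets are assigned nonnegative, normalized frequencies.
Then, after reversing the labels of the outcomes at some of the magnets, every generator of the group has the form
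\begin{equation}
F\mapsto-i[H,F].
\end{equation}
We also determine the form of the elements that are not connected to the identity.

For spin $1/2$, rotations give all unitary transformations and SG magnets give all pure states.
For higher spin this is not so. The beams of a magnet with $n$ exits form finitely many two-dimensional families,
whereas the pure states form a manifold of dimension $2n-2$.
Our hypothesis is therefore weaker than being locally quantum.
Already for one particle it is weaker than that of Kadison's version of Wigner's theorem~\cite{KADI65},
which requires the whole set of density matrices to be preserved.

Three further results complete the argument.
Result~1 derives Eq.~(\ref{born}), including the spin matrices, from conditions on the counts.
Result~3 states exactly when $F$ must be positive semidefinite.
Result~4 proves the conjecture of Ref.~\cite{TORR12} for finite-dimensional systems.

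\subsection{Structure of the paper}

Sections~\ref{double}--\ref{explicit} treat the double SG experiment, and Sec.~\ref{example} examines the case of three outcomes.
In Sec.~\ref{several} we introduce experiments with several particles and reversible stages.
The generators of these stages are found in Sec.~\ref{generators}, and the equation of motion in Sec.~\ref{parameter}.
Section~\ref{source} deals with the positivity of $F$ and Sec.~\ref{local} with locally quantum theories.
A discussion and the conclusion follow in Secs.~\ref{discussion} and~\ref{conclusion}.
Four technical steps are proved in the appendices.

\section{Double Stern-Gerlach experiment}\label{double}

A source $P$ sends particles through a magnet with direction $\va$ and $n\ge2$ exits.
We write $n=2j+1$ and label the exits by $k=-j,\ldots,j$.
For now, the labels only record the order of the beams.
We idealize the long-run relative frequencies $f(k|\va,P)$ as continuous functions of the unit vector $\va$.
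Behind each exit we may place an identical magnet with direction $\vb$, making an angle $\theta$ with $\va$.
We assume that the data have the following properties.

\begin{itemize}
\item[C1.] \emph{Isotropy.}
For every rotation $R$ and source $P$ there is a rotated source $RP$, and $f(k|R\va,RP)=f(k|\va,P)$.

\item[C2.] \emph{Ideal filtering.}
Exit $k$ is itself a source $(k,\va)$, independent of what enters the magnet.
It rotates with the magnet, $R(k,\va)=(k,R\va)$, and $f(l|\va,(k,\va))=\delta_{lk}$.
\end{itemize}
The frequencies $T_{lk}(\theta)=f(l|\vb,(k,\va))$ then depend on $\theta$ only.
They form a stochastic matrix, that is, a nonnegative matrix whose columns sum to one.
\begin{itemize}
\item[C3.] \emph{Precession.}
Pooling the counts behind all exits of the first magnet has the same effect as a rotation about $\va$ through a random angle,
\begin{equation}
\sum_kT_{lk}(\theta)f(k|\va,P)=\frac{1}{2\pi}\int_0^{2\pi}f(l|R_{\va}(\varphi)\vb,P)\,d\varphi .
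\label{precession}
\end{equation}

\item[C4.] \emph{Small tilts feed the adjacent beams.}
The limit of $T_{lk}(\theta)/\theta^2$ for $\theta\to0$ is positive if $|l-k|=1$ and zero if $|l-k|\ge2$.
\end{itemize}
All four conditions refer to counts only.

\section{Application of SOC}

We say that the description is separated if
\begin{equation}
f(k|\va,P)=\sum_{i=1}^Dx_i(P)\,y_i(k,\va)
\end{equation}
with real factors and finite $D$.
From now on $D$ denotes the smallest possible number of terms.
It is the dimension of the real vector space $V$ spanned by the functions $(k,\va)\mapsto f(k|\va,P)$ for all sources $P$.

By C1, the space $V$ is invariant under rotations. Therefore
\begin{equation}
V=\bigoplus_L\mathcal{U}_L\otimes\mathcal{Y}_L,\qquad D=\sum_L(2L+1)\dim\mathcal{U}_L,
\label{V}
\end{equation}
where $\mathcal{Y}_L$ is the space of real spherical harmonics of degree $L$ and $\mathcal{U}_L\subseteq\mathbb{R}^n$.
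Equation~(\ref{precession}) is linear in $f$, so it holds for every element of $V$.
Applying it, with $\va=\ez$, to the product of $u\in\mathcal{U}_L$ and the Legendre polynomial $P_L$ about the $z$ axis gives
\begin{equation}
T(\theta)u=P_L(\cos\theta)\,u,\qquad u\in\mathcal{U}_L.
\label{legendre}
\end{equation}
Hence the sum of the spaces $\mathcal{U}_L$ is direct.
This sum contains the value at $\va=\ez$ of every element of $V$, and by C2 these values include all unit vectors.
Thus $\bigoplus_L\mathcal{U}_L=\mathbb{R}^n$.

Expanding Eq.~(\ref{legendre}) for small $\theta$, we find
\begin{equation}
T(\theta)=\openone-\frac{\theta^2}{4}Q+O(\theta^4),\qquad Qu=L(L+1)u\quad\text{for }u\in\mathcal{U}_L.
\end{equation}
By C4, the matrix $Q$ is tridiagonal and the entries next to the diagonal are strictly negative.
An eigenvector of such a matrix is determined by its eigenvalue and its first component, so $\dim\mathcal{U}_L\le1$.
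Exactly $n$ different values of $L$ therefore occur in Eq.~(\ref{V}), and
\begin{equation}
D\ge\sum_{L=0}^{n-1}(2L+1)=n^2,
\label{rank}
\end{equation}
with equality if and only if these values are $0,1,\ldots,n-1$.

\section{Explicit form of the simplest description}\label{explicit}

Suppose that $D=n^2$.
By Eq.~(\ref{legendre}), $T(\pi)^2=\openone$.
A stochastic matrix with a stochastic inverse is a permutation matrix.
The permutation $T(\pi)$ commutes with $Q$, so it maps adjacent beams to adjacent beams.
It is not the identity because it equals $-1$ on $\mathcal{U}_1$.
Hence it is the reversal $k\to-k$, and $Q_{lk}=Q_{-l,-k}$.

We now know that $Q$ is tridiagonal and mirror symmetric, that its columns sum to zero,
and that its eigenvalues are $0,2,6,\ldots,n(n-1)$.
Appendix~\ref{appA} shows that there is at most one such matrix with negative entries next to the diagonal.
The eigenspaces of $Q$ determine $V$ and $T(\theta)$ through Eqs.~(\ref{V}) and (\ref{legendre}).
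All data with $D=n^2$ therefore have the same $V$ and the same $T(\theta)$, and it suffices to exhibit one example.

Let $\mathbf{S}=(S_x,S_y,S_z)$ be the spin-$j$ matrices,
and let $M_k(\va)$ project on the eigenvector of $\va\cdot\mathbf{S}$ with eigenvalue $k$.
Consider the data Eq.~(\ref{born}), with $F$ ranging over all density matrices and with $M_k(\va)$ describing the source $(k,\va)$.
Conditions C1 and C2 are evident.
Condition C3 holds because the average of $F$ over rotations about $\va$ is $\sum_kM_k(\va)FM_k(\va)$.
Condition C4 holds because $T_{lk}(\theta)/\theta^2\to|(S_y)_{lk}|^2$ for $l\ne k$.
The Hermitian matrices form a space of dimension $n^2$, so $D\le n^2$, and Eq.~(\ref{rank}) gives $D=n^2$.
In particular the $M_k(\va)$ span the Hermitian matrices, as is known from spin tomography~\cite{DODO97}.

\statement{\textbf{Result 1.}
Separated data that satisfy C1--C4 have $D\ge n^2$.
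If $D=n^2$, every source is described by a unique Hermitian $n\times n$ matrix $F(P)$ of unit trace such that
\[
f(k|\va,P)=\Tr F(P)M_k(\va),\qquad T_{lk}(\theta)=\Tr M_l(\vb)M_k(\va),
\]
where the $M_k(\va)$ are the spectral projectors of $\va\cdot\mathbf{S}$ for spin $j=(n-1)/2$.}

The frequencies of the double experiment are then $T_{lk}(\theta)f(k|\va,P)=\Tr M_l(\vb)M_k(\va)F(P)M_k(\va)$.
The expression for $T(\theta)$ is Majorana's formula, whose expansion in Legendre polynomials is well known~\cite{MAJO32}.
The content of Result~1 is that no other data are possible.

\section{Illustrative example}\label{example}

The case worked out in Ref.~\cite{SOC} is $n=3$.
Here C4 can be replaced by the weaker requirement that no entry of $T(\theta)$ vanishes identically.
To see this, write $T=\sum_LP_L(x)\Pi_L$, where $x=\cos\theta$ and $\Pi_L$ projects on $\mathcal{U}_L$ along the other summands.
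The matrix $\Pi_0$ is the average of $T$ over all directions.
Its entries are positive, so it has rank one by Perron's theorem.
The two remaining values of $L$ cannot both equal one, since this would give $\Tr T(\pi)=-1$.
Hence $D\ge9$, with equality only for $L=0,1,2$.

In that case $T(\pi)$ exchanges two beams, which we call $\pm1$, and $\Pi_1=[\openone-T(\pi)]/2$.
All columns of $\Pi_0$ equal $(p,1-2p,p)^T$ for some $p$, and
\begin{equation}
T_{00}=1-2p+2pP_2(x),\qquad T_{-1,+1}=p-\frac x2+\Big(\frac12-p\Big)P_2(x).
\end{equation}
At $x=0$ the first expression equals $1-3p$.
The second vanishes at $x=1$ with slope $1-3p$.
Both are nonnegative on $[-1,1]$ only if $p=1/3$.
Thus $T(\theta)$ and $V$ are unique, and are those of spin one.

Result~1 does not say that $F$ is positive semidefinite. Consider
\begin{equation}
F=\frac{9\openone-10\,\psi\psi^\dagger}{17}=\frac1{17}\begin{pmatrix}0&0&-3\\0&9&0\\-3&0&8\end{pmatrix},
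\qquad\psi=\frac1{\sqrt{10}}\begin{pmatrix}3\\0\\1\end{pmatrix}.
\label{counter}
\end{equation}
For $k=\pm1$, the moduli of the first and last components of a unit eigenvector of $\va\cdot\mathbf{S}$ add up to one,
so $\psi^\dagger M_{\pm1}(\va)\psi\le9/10$.
For $k=0$, both moduli are at most $1/\sqrt2$, so $\psi^\dagger M_0(\va)\psi\le8/10$.
It follows that $\Tr FM_k(\va)\ge0$ for all $k$ and $\va$, although $F$ has the eigenvalue $-1/17$.
The argument in Sec.~IX of Ref.~\cite{SOC} fails because, for $n\ge3$, most vectors are not eigenvectors of any $\va\cdot\mathbf{S}$.
We must therefore find the dynamics without assuming that $F$ is a density matrix.

\section{Experiments with several particles}\label{several}

Let the source emit $N\ge1$ particles at a time. The case $N=2$ is the Einstein-Podolsky-Rosen-Bohm experiment.
Particle $r$ is analyzed by a magnet with direction $\va_r$ and $n_r=2j_r+1\ge2$ exits, described as in Result~1.
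We abbreviate $k=(k_1,\ldots,k_N)$ and $\va=(\va_1,\ldots,\va_N)$.

As in Ref.~\cite{SOC}, a source is characterized by its joint frequencies alone.
The description of magnet $r$ must be the same as when it is used on its own.
Therefore, for fixed settings and outcomes of the other magnets,
the joint frequency as a function of $(k_r,\va_r)$ belongs to the single-particle space $V_r$.
A function with this property for every $r$ belongs to $V_1\otimes\cdots\otimes V_N$.
Hence there is a unique Hermitian matrix $F$ of unit trace and dimension $d=n_1\cdots n_N$ such that
\begin{equation}
f(k|\va,P)=\Tr F(P)M_k(\va),\qquad M_k(\va)=M_{k_1}(\va_1)\otimes\cdots\otimes M_{k_N}(\va_N).
\label{many}
\end{equation}
Particles taken independently from the exits of $N$ magnets are described by $F=M_k(\va)$.

Between the source and the magnets we now insert a third part, which we call a stage.
It may be a region with external fields, or a period during which the particles interact.
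SOC requires that the stage is described by a map $F\mapsto g(F)$ that depends neither on the source nor on the magnets.
If runs with different sources are pooled, the frequencies before and after the stage are averaged with the same weights.
Thus $g$ preserves mixtures and extends to a linear map of the Hermitian matrices~\cite{HARD01}.

A stage is reversible if another stage undoes it.
Since stages can be placed one behind the other, the reversible ones form a group $G$ of linear maps.
We use only two properties of this group.
\begin{itemize}
\item[G1.] The group $G$ contains the independent rotations of the particles,
$F\mapsto UFU^\dagger$ with $U=\bigotimes_r\exp(-i\boldsymbol{\phi}_r\cdot\mathbf{S}^{(r)})$.
\item[G2.] Every $g\in G$ preserves the trace, and $\Tr M_l(\vb)\,g(M_k(\va))\ge0$ for all $k$, $l$, $\va$, and $\vb$.
\end{itemize}
The numbers in G2 lie between zero and one, and the $M_k(\va)$ span the Hermitian matrices.
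So $G$ is bounded, and its closure is a compact Lie group that also satisfies G1 and G2.
We replace $G$ by its closure and denote its identity component by $G_0$ and its Lie algebra by $\fg$.
All maps are extended linearly to complex matrices.
The standard facts on compact groups that we use can be found in Ref.~\cite{BROC85}.

\section{Generators of reversible stages}\label{generators}

\subsection{A bound on the rate of change}

For $X\in\fg$, consider the frequency $\Phi(t)=\Tr M_l(\vb)\,e^{tX}(M_k(\va))$.
Because $G$ is bounded, $|\Phi''(t)|\le C$ with a constant $C>0$ that does not depend on $t$, $k$, $l$, $\va$, or $\vb$.
By G2 and Taylor's theorem,
\[
0\le\Phi(0)+t\Phi'(0)+Ct^2/2
\]
for all real $t$. Reversibility is what allows both signs of $t$.
Choosing $t=-\Phi'(0)/C$ gives $\Phi'(0)^2\le2C\Phi(0)$, an elementary inequality known from Ref.~\cite{GLAE63}.
Explicitly,
\begin{equation}
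\big|\Tr M_l(\vb)X(M_k(\va))\big|^2\le2C\prod_{r=1}^N\Tr M_{l_r}(\vb_r)M_{k_r}(\va_r).
\label{root}
\end{equation}
The left-hand side must thus vanish wherever the right-hand side does, and at least to the same order.
For higher spins the right-hand side has zeros of high order at $\vb_r=\va_r$.
These zeros make up for the states and measurements that SG magnets do not provide.

In Appendix~\ref{appB} we prove that for one particle Eq.~(\ref{root}) implies
\begin{equation}
X(F)=AF+FB
\label{leftright}
\end{equation}
for some matrices $A$ and $B$.

\subsection{Left and right multiplications}

For a matrix $A$ of one particle, define the maps $A^+(F)=AF$ and $A^-(F)=FA$.
The space of all linear maps of the matrices of particle $r$ is the direct sum
\begin{equation}
\cW_r^0\oplus\cW_r^+\oplus\cW_r^-\oplus\cW_r^{+-}.
\label{four}
\end{equation}
Here $\cW_r^0$ consists of the multiples of the identity map, $\cW_r^\pm$ of the $A^\pm$ with traceless $A$,
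and $\cW_r^{+-}$ is spanned by the products $A^+B^-$ with traceless $A$ and $B$.
The maps of the form Eq.~(\ref{leftright}) make up the first three summands.

If we fix the incoming and outgoing projectors of all particles other than $r$,
then $X$ defines a map for particle $r$ that satisfies the one-particle version of Eq.~(\ref{root}).
This map has no component in $\cW_r^{+-}$.
The projectors span all matrices, and $r$ is arbitrary.
Consequently every $X$ in the complexified algebra $\fg_{\mathbb C}$ has a unique expansion
\begin{equation}
X=\sum_{\sigma\in\{+,0,-\}^N}X_\sigma,\qquad X_\sigma\in\cW_1^{\sigma_1}\otimes\cdots\otimes\cW_N^{\sigma_N}.
\label{patterns}
\end{equation}
We call $\sigma$ a pattern and the set of $r$ with $\sigma_r\ne0$ its support.
A pattern \emph{occurs} if $X_\sigma\ne0$ for some $X\in\fg$.

Equation~(\ref{patterns}) still allows terms that multiply one particle from the left and another from the right.
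However, the commutator of two generators must again be of the form Eq.~(\ref{patterns}).
In Appendix~\ref{appC} we deduce the following for any two occurring patterns $\sigma$ and $\tau$ that have the same nonzero sign at some particle.
\begin{itemize}
\item[(a)] The patterns agree on the whole intersection of their supports.
\item[(b)] Some occurring pattern agrees with $\sigma$ where only $\sigma$ is nonzero, and with $\tau$ where only $\tau$ is nonzero.
\end{itemize}

Give each particle two sides, $(r,+)$ and $(r,-)$.
We say that $(r,\alpha)$ and $(s,\beta)$ are linked if some occurring pattern has $\sigma_r=\alpha$ and $\sigma_s=\beta$.
This relation is symmetric, and the generators of the rotations show that it is reflexive.
It is also transitive.
Indeed, let $\sigma$ link $(r,\alpha)$ to $(s,\beta)$ and let $\tau$ link $(s,\beta)$ to $(t,\gamma)$.
If $r$ or $t$ lies in both supports, then by (a) one of the two patterns links $(r,\alpha)$ to $(t,\gamma)$.
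Otherwise the pattern provided by (b) does so.

The sides therefore fall into equivalence classes.
No class contains both sides of a particle, because no pattern does.
Every $X\in\fg$ satisfies $X(F^\dagger)^\dagger=X(F)$, so $-\sigma$ occurs whenever $\sigma$ occurs.
Hence the classes come in pairs, with the same particles and opposite signs.
We call the set of particles of such a pair a \emph{cluster}.
Two particles belong to the same cluster precisely when some generator has a term that acts on both.
Selecting one class from each pair defines signs $\epsilon_1,\ldots,\epsilon_N$ such that
\begin{equation}
\text{every occurring pattern equals $\epsilon$ or $-\epsilon$ on its support.}
\label{aligned}
\end{equation}

\subsection{Reversing the labels of the outcomes}

Which of the two outermost beams of a magnet is called $+j$ is a convention.
For one particle, define
\begin{equation}
\Theta(F)=e^{-i\pi S_y}F^Te^{i\pi S_y}.
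\end{equation}
This linear map is its own inverse, preserves the trace, reverses the order of products, and sends $\mathbf{S}$ to $-\mathbf{S}$.
It therefore commutes with rotations and sends $M_k(\va)$ to $M_{-k}(\va)$.
Let $\Theta_E$ apply $\Theta$ to the particles in a set $E$.
Replacing the labels $k_r$ by $-k_r$ for $r\in E$ amounts to replacing $F$ by $\Theta_E(F)$ and $g$ by $\Theta_Eg\Theta_E$.
Conditions G1 and G2 are not affected.

Since $\Theta A^\pm\Theta=\Theta(A)^\mp$, this relabeling reverses the signs of all patterns on $E$.
We apply it to the particles with $\epsilon_r=-$.
By Eq.~(\ref{aligned}), each term of a generator is then a pure left or a pure right multiplication,
so that $X(F)=AF+FB$ with $d\times d$ matrices $A$ and $B$.
For $X\in\fg$ and Hermitian $F$, the matrix $X(F)$ is Hermitian.
It therefore equals $ZF+FZ^\dagger$ with $Z=(A+B^\dagger)/2$.
Conservation of the trace gives $Z+Z^\dagger=0$, and we arrive at
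\begin{equation}
X(F)=-i[H,F],\qquad H=H^\dagger.
\label{hamiltonian}
\end{equation}
We denote by $\fh$ the space of traceless matrices $H$ that arise in this way.

\section{Parameter dependence}\label{parameter}

Let a reversible stage $g(\lambda)\in G$ depend differentiably on a parameter $\lambda$, such as its duration, and put $F(\lambda)=g(\lambda)(F)$.
Then $\partial F(\lambda)/\partial\lambda=X(\lambda)(F(\lambda))$ with $X(\lambda)=g'(\lambda)g(\lambda)^{-1}\in\fg$,
and Eq.~(\ref{hamiltonian}) applies.
The elements of $G$ outside $G_0$ are treated in Appendix~\ref{appD}.
Together, these arguments establish our main result.

\statement{\textbf{Result 2.}
Let $G$ satisfy G1 and G2, for any $N\ge1$ and any $n_1,\ldots,n_N\ge2$.
After one fixed reversal of the labels at a suitable set of magnets, the following statements hold.
\begin{enumerate}
\item Every element of $G$ has the form $g(F)=U\,\Theta_E(F)\,U^\dagger$,
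where $U$ is unitary and $E$ is a union of clusters. For $g\in G_0$, the set $E$ is empty.
\item For every differentiable family $g(\lambda)\in G$ there are Hermitian matrices $H(\lambda)$, the same for all sources, such that
\[
i\frac{\partial F(\lambda)}{\partial\lambda}=[H(\lambda),F(\lambda)].
\]
\end{enumerate}}

If the particles form a single cluster, every reversible stage is thus unitary or antiunitary.
No further restriction on $H$ is possible, since the group of all unitary maps satisfies G1 and G2.
For $F=\psi\psi^\dagger$ we obtain the Schr\"odinger equation, up to the choice of the phase of $\psi$.

The constancy of the eigenvalues of $F(\lambda)$, which is an assumption in Ref.~\cite{SOC}, is now a consequence.
For reversible stages, the answer to the question raised there is that no other evolution exists.
Reversibility cannot be omitted.
The maps $F\mapsto e^{-\lambda}F+(1-e^{-\lambda})(\Tr F)\openone/d$ with $\lambda\ge0$ satisfy G2 and change the eigenvalues.

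\section{General description of the source}\label{source}

Any source can be placed in front of any stage.
We therefore call a Hermitian matrix $F$ of unit trace \emph{admissible} if $\Tr M_k(\va)g(F)\ge0$ for all $g\in G$, $k$, and $\va$.
In this section the labels are chosen as in Result~2.

Suppose that $G_0$ acts transitively on the projectors of rank one.
Then an admissible $F$ satisfies $\psi^\dagger F\psi\ge0$ for every $\psi$.
There is only one cluster, since otherwise $G_0$ could not entangle different clusters.
By Result~2, every density matrix is then admissible.

Suppose instead that $G_0$ is not transitive, and let $\Omega$ be the set of all matrices $g^{-1}(M_k(\va))$.
By Result~2, these are projectors of rank one, and $\Tr M_k(\va)g(F)=\Tr g^{-1}(M_k(\va))F$.
The group $G$ contains the rotations and has finitely many components, so $\Omega$ is a finite union of orbits of $G_0$.
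Each orbit is a compact submanifold of the connected manifold of rank-one projectors.
Its dimension is lower, for an orbit of full dimension would be open and closed.
Hence there is a unit vector $\psi$ with $\psi\psi^\dagger\notin\Omega$.
By compactness there is a number $c$, with $1/d<c<1$, such that $\psi^\dagger M\psi\le c$ for all $M\in\Omega$.
The matrix $(c\openone-\psi\psi^\dagger)/(cd-1)$ is admissible and has a negative eigenvalue.

\statement{\textbf{Result 3.}
All admissible matrices are positive semidefinite if and only if $G_0$ acts transitively on the projectors of rank one.
In that case the admissible matrices are exactly the density matrices.}

Ordinary spin interactions meet this criterion.
We verify this by arguments of a kind familiar from control theory~\cite{DALE07}.
Under rotations, the traceless matrices of one particle decompose into inequivalent irreducible spaces $\cT_K$
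of tensors of rank $K=1,\ldots,n-1$.
We let $\cT_0$ denote the multiples of $\openone$.
By G1, $\fh_{\mathbb C}$ is a sum of some of the spaces $\cT_{K_1}\otimes\cdots\otimes\cT_{K_N}$.

For one particle, suppose that some $H\in\fh$ has a quadrupole term, that is, a component in $\cT_2$.
Then $\fh_{\mathbb C}$ is invariant under commutation with $S_z^2$.
This operation multiplies the entries $(S_+)_{k+1,k}$ by the distinct numbers $2k+1$.
Hence $\fh_{\mathbb C}$ contains each of the corresponding matrix units and their adjoints, which generate all traceless matrices.
For $n=3$, any generator that is not a rotation has a quadrupole term, and so excludes matrices such as Eq.~(\ref{counter}).

For several particles we use the following observation.
\begin{itemize}
\item[($*$)] If $\fh$ contains all traceless Hamiltonians of each of two disjoint sets of particles,
and one Hamiltonian on their union that couples them, then it contains all traceless Hamiltonians on the union.
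\end{itemize}
The reason is that the coupling terms form an irreducible representation of the product of the two special unitary groups.

Now suppose that some $H\in\fh$ has a two-body term that is bilinear in the spins of particles $r$ and $s$,
as for an exchange or dipolar interaction. Then $S_z^{(r)}S_z^{(s)}\in\fh$.
Repeated commutators of this matrix with $S_+^{(r)}$ give $S_+^{(r)}(S_z^{(s)})^p$ for all $p\ge0$.
Taking linear combinations and rotating both particles, we obtain $S_x^{(r)}B^{(s)}\in\fh_{\mathbb C}$ for every matrix $B$.
The commutator of two such elements is $(S_x^{(r)})^2[B,B']^{(s)}$.
Its average over the rotations of particle $r$ is a positive multiple of $[B,B']^{(s)}$.
Thus $\fh$ contains all traceless Hamiltonians of particle $s$, and likewise of particle $r$.
If bilinear couplings connect all particles, repeated use of ($*$) shows that $G_0$ consists of all unitary maps.

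\section{Relation to locally quantum theories}\label{local}

We take the setting of Ref.~\cite{TORR12}, but let the elementary systems have arbitrary, possibly different, finite dimensions $n_r\ge2$.
Each of them has all quantum states, measurements, and unitary transformations.
Joint states are determined by local measurements, and product preparations and measurements are allowed.
Transformations are linear and can be applied to a part of a larger system.
Preparations can be mixed, the sets of states and transformations are closed, and ancillary systems are available.
A \emph{reversible interaction} of two systems is a reversible transformation
that is neither a product of single-system maps nor such a product followed by an exchange.

For any finite collection of systems, the reversible transformations satisfy G1 and G2, so Result~2 applies.
Consider first two systems that have a reversible interaction, and suppose that they form separate clusters.
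Then $\fg$ consists of the local generators only.
Every $g\in G$ normalizes $\fg$, and so does $\Theta_E$.
Hence conjugation by the unitary matrix $U$ of Result~2 permutes the two simple ideals of $\fg$,
and with them the two single-system matrix algebras (compare Ref.~\cite{BRYL01}).
This makes every $g$ a product of single-system maps, possibly followed by an exchange, which is a contradiction.
The two systems therefore form one cluster.
In other words, a single discrete interaction implies that some generator couples the two systems.

If every pair can interact, each finite collection is a single cluster,
and by ($*$) its group contains all unitary maps after relabeling.
The relative sign $\epsilon_r\epsilon_s$ is fixed by the generator that couples $r$ and $s$, so it is the same in every collection.
Fixing the sign of one reference system thus gives one choice of labels for the entire theory.

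The rest of the argument is as in Ref.~\cite{TORR12}.
Product preparations, unitary maps, and mixing give all density matrices, and Result~3 excludes all other states.
Each measurement outcome must then be represented by a matrix between $0$ and $\openone$.
Each transformation must be completely positive, because it can be applied to a part of an entangled system.
Conversely, all quantum measurements and channels can be realized with ancillas, unitary maps, and product measurements.

\statement{\textbf{Result 4.}
A locally quantum theory of finite-dimensional systems in which every pair of systems has a reversible interaction is quantum theory,
up to transposing the matrices that describe some of the elementary systems.
The systems need not be identical and the interactions need not be continuous.}

\section{Discussion}\label{discussion}

The aim of Ref.~\cite{SOC} is to account for two textbook postulates and for the equation of motion.
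We can now say which assumptions produce each of them.
\begin{enumerate}
\item \emph{Measured quantities are represented by Hermitian matrices.}
For the quantities that SG magnets measure, this follows from C1--C4 and the choice of the smallest $D$.
Complex matrices and the spin algebra are part of the conclusion.
\item \emph{Sources are represented by density matrices, and averages by traces.}
The trace formula follows from the same assumptions.
Positivity is a property of a different origin, which is enforced exactly when there are enough reversible stages.
\item \emph{The evolution obeys the von Neumann equation.}
This follows from Eq.~(\ref{many}), G1, and G2, whether or not $F$ is positive.
\end{enumerate}

SOC alone does not imply these statements.
For instance, the two-outcome data $T_{lk}(\theta)=[1+4kl\,P_3(\cos\theta)]/2$, of the type studied in Ref.~\cite{GALL17},
satisfy C1--C4 with $D=8$ and are not those of spin $1/2$.
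We have not determined whether C4 can be weakened for general $n$ as it can for $n=3$.
Results~2--4 do not depend on this question, because they use only Eq.~(\ref{many}), however it is obtained.
The characterization of a source by its joint SG frequencies is also an assumption, and we have considered finitely many outcomes only.

\section{Conclusion}\label{conclusion}

Among the separated descriptions of a double SG experiment that satisfy C1--C4,
the one with the fewest parameters is the quantum theory of a spin.
For any collection of such spins, the requirement that reversible stages and rotations can be combined freely,
without ever yielding a negative frequency, leaves the von Neumann equation as the only possible law of evolution.
The same requirement turns $F$ into a density matrix as soon as the spins interact in the usual way.
Applied to systems that are individually quantum, it shows that reversible pair interactions fix the quantum rules of composition in every finite dimension.

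\appendix

\section{Mirror-symmetric tridiagonal matrices}\label{appA}

Number the rows and columns of $Q$ from $1$ to $n$.
A diagonal similarity transformation turns $Q$ into the symmetric tridiagonal matrix $J$ with
$J_{ii}=Q_{ii}$ and $J_{i,i+1}=-(Q_{i,i+1}Q_{i+1,i})^{1/2}$.
This matrix is also mirror symmetric.
It is a classical result that such a matrix is determined by its eigenvalues $\lambda_1,\ldots,\lambda_n$~\cite{HOCH74}.
We recall the proof.

By Cramer's rule, $[(z-J)^{-1}]_{1n}=\kappa/\prod_m(z-\lambda_m)$ with a constant $\kappa\ne0$.
The residue at $\lambda_m$ is $v_m(1)v_m(n)$, where $v_m$ is the normalized eigenvector.
The eigenvalues are simple, so mirror symmetry gives $v_m(n)=\pm v_m(1)$. Therefore
\begin{equation}
v_m(1)^2=\frac{|\kappa|}{\prod_{m'\ne m}|\lambda_m-\lambda_{m'}|},
\end{equation}
and $|\kappa|$ is fixed by $\sum_mv_m(1)^2=1$.
The entries of $J$ are the recurrence coefficients of the orthonormal polynomials for the weights $v_m(1)^2$ at the points $\lambda_m$.
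As the signs of the off-diagonal entries are known, $J$ is determined.

We thus know the diagonal of $Q$ and the products $Q_{i,i+1}Q_{i+1,i}$.
The vanishing column sums give, in succession, $Q_{21}=-Q_{11}$, $Q_{12}=J_{12}^2/Q_{21}$, $Q_{32}=-Q_{22}-Q_{12}$, and so on.

\section{Generators for one particle}\label{appB}

Let $X$ be a complex-linear map of the $n\times n$ matrices that satisfies Eq.~(\ref{root}) with $N=1$.
We prove Eq.~(\ref{leftright}), using only $k=j$.

Fix $\va$, rotate the frame so that $\va=\ez$, and put $Y=X(M_j(\ez))$.
Let $e_p$, $p=0,\ldots,n-1$, be the standard eigenvector of $S_z$ with eigenvalue $j-p$.
The matrix $S_y$ is tridiagonal with nonzero entries next to the diagonal.
Hence the real numbers $d_{pt}(\theta)=e_p^\dagger e^{-i\theta S_y}e_t$ satisfy
\begin{equation}
d_{pt}(\theta)=c_{pt}\,\theta^{|p-t|}+O(\theta^{|p-t|+1}),\qquad c_{pt}\ne0 .
\end{equation}
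If $\vb$ has polar angles $(\theta,\varphi)$, then $M_{j-t}(\vb)$ projects on $e^{-i\varphi S_z}e^{-i\theta S_y}e_t$,
and Eq.~(\ref{root}) reads
\begin{equation}
\Big|\sum_{p,p'}Y_{pp'}\,e^{i(p'-p)\varphi}d_{pt}(\theta)d_{p't}(\theta)\Big|\le\sqrt{2C}\,|d_{0t}(\theta)|=O(\theta^t).
\end{equation}
Each Fourier coefficient in $\varphi$ obeys the same bound. For $q\ge0$ we get
\begin{equation}
\sum_pY_{p,p+q}\,d_{pt}(\theta)d_{p+q,t}(\theta)=O(\theta^t).
\end{equation}
The product $d_{pt}d_{p+q,t}$ vanishes to order $|p-t|+|p+q-t|$.
This order equals $q$ for $t-q\le p\le t$ and is larger otherwise.
For $t>q$ the coefficient of $\theta^q$ must vanish, that is,
\begin{equation}
\sum_{p=t-q}^{\min(t,\,n-1-q)}c_{pt}\,c_{p+q,t}\,Y_{p,p+q}=0,\qquad t=q+1,\ldots,n-1.
\end{equation}
This system is triangular.
Equation $t$ contains $Y_{t-q,t}$ with a nonzero coefficient, and otherwise only entries with larger $p$.
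Descending from $t=n-1$ gives $Y_{p,p+q}=0$ for all $p\ge1$.
The negative Fourier coefficients give $Y_{p+q,p}=0$ in the same way.
Returning to the original frame, we have shown that
\begin{equation}
[\openone-M_j(\va)]\;X(M_j(\va))\;[\openone-M_j(\va)]=0\qquad\text{for all }\va.
\label{tangent}
\end{equation}

For every complex $\zeta$, the spin coherent vector $w(\zeta)=\sum_p\binom{n-1}{p}^{1/2}\zeta^pe_p$ spans the range of some $M_j(\va)$.
The row vectors
\begin{equation}
\eta_p(\zeta)=\tbinom{n-1}{p}^{-1/2}e_p^\dagger-\zeta^pe_0^\dagger,\qquad p=1,\ldots,n-1,
\end{equation}
form a basis of those that annihilate $w(\zeta)$.
Choose a basis $\Lambda_0=\openone,\Lambda_1,\ldots,\Lambda_{n^2-1}$ of the matrices, with $\Lambda_\mu$ traceless for $\mu\ge1$,
and expand $X(F)=\sum_{\mu,\nu}x_{\mu\nu}\Lambda_\mu F\Lambda_\nu^\dagger$.
The functions $h_\mu(p,\zeta)=\eta_p(\zeta)\Lambda_\mu w(\zeta)$ are polynomials in $\zeta$, and $h_0=0$.
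Equation~(\ref{tangent}) says that
\begin{equation}
\sum_{\mu,\nu\ge1}x_{\mu\nu}\,h_\mu(p,\zeta)\,\overline{h_\nu(p',\omega)}=0
\label{polar}
\end{equation}
for $\omega=\zeta$.
A polynomial in $\zeta$ and $\bar\omega$ that vanishes for $\omega=\zeta$ vanishes identically,
so Eq.~(\ref{polar}) holds for all $\zeta$ and $\omega$.

The functions $h_\mu$ with $\mu\ge1$ are linearly independent.
Indeed, a vanishing combination corresponds to a traceless matrix that has every $w(\zeta)$ as an eigenvector.
Infinitely many $w(\zeta)$ then belong to the same eigenvalue, and any $n$ of them form a basis by Vandermonde's determinant.
The matrix is therefore a multiple of $\openone$, and hence zero.
It follows from Eq.~(\ref{polar}) that $x_{\mu\nu}=0$ for $\mu,\nu\ge1$, which is Eq.~(\ref{leftright}).

\section{Commutators of patterns}\label{appC}

We prove statements (a) and (b) of Sec.~\ref{generators}.
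Conjugation by a rotation changes $A^\pm$ into $(UAU^\dagger)^\pm$ and leaves $\fg_{\mathbb C}$ invariant.
The spaces $\cT_{K_1}\otimes\cdots\otimes\cT_{K_N}$ are inequivalent irreducible representations of the independent rotations.
Among the maps of the form Eq.~(\ref{patterns}), each appears once for every pattern with support $\{r:K_r\ne0\}$.
By Schur's lemma, the part of $\fg_{\mathbb C}$ of this symmetry type is the tensor product of the representation
with a space of coefficient vectors indexed by these patterns.

Consequently, if $\sigma$ occurs, there are ranks $K_r\ge1$ on its support and coefficients $u_{\sigma'}$, with $u_\sigma\ne0$, such that
\begin{equation}
X=\sum_{\sigma'}u_{\sigma'}A^{\sigma'}\in\fg_{\mathbb C},\qquad A^{\sigma'}=\prod_rA_r^{\sigma'_r},
\end{equation}
for \emph{every} choice of $A_r\in\cT_{K_r}$.
The product runs over the support of $\sigma$, and the sum over the occurring patterns with that support.
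Likewise, an occurring pattern $\tau$ gives elements $X'=\sum_{\tau'}u'_{\tau'}B^{\tau'}$ with $u'_\tau\ne0$ and arbitrary $B_r\in\cT_{K'_r}$.

Divide the intersection of the two supports into the agreement set $\Gamma$, where $\sigma_r=\tau_r$,
and the disagreement set $\Delta$, where $\sigma_r=-\tau_r$.
We call a pair of occurring patterns \emph{mixed} if both sets are nonempty.
Assume that $\Gamma$ is nonempty and that no mixed pair has an agreement set with fewer elements than $\Gamma$.
Pick $s\in\Gamma$ and choose nonzero matrices as follows.
\begin{enumerate}
\item At $s$, take $[A_s,B_s]\ne0$.
If $K_s\ge K'_s$, we may use $A_s=(S_+)^{K_s}$ and $B_s=(S_-)^{K'_s}$.
Then $A_sB_s$ annihilates the lowest eigenvector of $S_z$ and $B_sA_s$ does not.
If $K_s<K'_s$, exchange $S_+$ and $S_-$.
\item At the other $r\in\Gamma$, take diagonal matrices with $A_rB_r\ne0$.
This is possible because the diagonal matrix in $\cT_K$ has a nonzero first entry.
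If it did not, $e_0^\dagger Ae_0$ would vanish on all of $\cT_K$.
By rotation, so would $w(\zeta)^\dagger Aw(\zeta)$ for every $\zeta$, forcing $A=0$.
\item At $r\in\Delta$, take $A_r$ and $B_r$ linearly independent, which is possible since $\dim\cT_K\ge3$.
Then $A_r^+B_r^-$ and $A_r^-B_r^+$ are linearly independent elements of $\cW_r^{+-}$.
\end{enumerate}

To the commutator
\begin{equation}
[X,X']=\sum_{\sigma',\tau'}u_{\sigma'}u'_{\tau'}\,[A^{\sigma'},B^{\tau'}]
\end{equation}
we apply a product of single-particle projections, based on Eq.~(\ref{four}).
At $s$, and wherever only $\sigma$ is nonzero, we project on $\cW_r^{\sigma_r}$.
Wherever only $\tau$ is nonzero, we project on $\cW_r^{\tau_r}$.
At $r\in\Delta$ we project first on $\cW_r^{+-}$, and then on $A_r^{\sigma_r}B_r^{\tau_r}$ in such a way that $A_r^{\tau_r}B_r^{\sigma_r}$ is annihilated.
The other particles are left alone.

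A term $(\sigma',\tau')$ can survive only if it coincides with $(\sigma,\tau)$ outside $\Gamma\setminus\{s\}$.
If such a term had $\sigma'\ne\sigma$, then $\sigma'$ and $\tau$ would agree at $s$ and disagree somewhere else in $\Gamma$.
They would form a mixed pair whose agreement set is a proper subset of $\Gamma$, contrary to our assumption.
The same reasoning excludes $\tau'\ne\tau$.
Only the term $(\sigma,\tau)$ remains.
Its factors commute at all particles except $s$, so it equals
\begin{equation}
\pm u_\sigma u'_\tau\,[A_s,B_s]^{\sigma_s}\prod_{r\ne s}A_r^{\sigma_r}\prod_{r\ne s}B_r^{\tau_r},
\label{survivor}
\end{equation}
with the products running over the respective supports.
This map is nonzero and is unchanged by the projections.

If mixed pairs existed, we could apply this construction to one with the smallest agreement set.
By Eq.~(\ref{survivor}), $[X,X']$ would have a component in $\cW_r^{+-}$ for $r\in\Delta$, contradicting Eq.~(\ref{patterns}).
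This proves (a).
As there are no mixed pairs, the construction applies to every pair with nonempty $\Gamma$, and $\Delta$ is then empty.
Equation~(\ref{survivor}) shows that $[X,X']$ contains a pattern as required in (b).

\section{Stages that are not connected to the identity}\label{appD}

Choose the labels so that Eq.~(\ref{hamiltonian}) holds, and let $g\in G$.
Conjugation by $g$ maps $\fg$ to itself.
Hence there are unique traceless Hermitian matrices $\widetilde S_\alpha^{(r)}$ such that
\begin{equation}
g\big([S_\alpha^{(r)},F]\big)=[\widetilde S_\alpha^{(r)},g(F)],\qquad\alpha=x,y,z.
\label{intertwine}
\end{equation}
They obey the same commutation relations as the $S_\alpha^{(r)}$.
By Eq.~(\ref{intertwine}), the matrices that commute with all of them form a one-dimensional space.
They therefore generate an irreducible representation of $\mathrm{SU}(2)^N$, which is a tensor product of spins $\tilde\jmath_r$.
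Commutation with $\widetilde S_z^{(r)}$ has largest eigenvalue $2\tilde\jmath_r$, so Eq.~(\ref{intertwine}) gives $\tilde\jmath_r=j_r$.
It follows that $\widetilde S_\alpha^{(r)}=US_\alpha^{(r)}U^\dagger$ for a unitary $U$, and that
\begin{equation}
g(F)=U\chi(F)U^\dagger,
\end{equation}
where $\chi$ commutes with all rotations.
In particular, $\chi$ preserves the diagonal matrices, these being the matrices fixed by the rotations about the $z$ axis.

Let $\mathbb{T}$ be a maximal torus of $G_0$ that contains these rotations.
Its Hamiltonians commute with every $S_z^{(r)}$ and are therefore diagonal.
Thus $\mathbb{T}$ fixes exactly the diagonal matrices.
All maximal tori of $G_0$ are conjugate, so there is a $g_0\in G_0$ for which $g_0g$ normalizes $\mathbb{T}$.
Then $g_0g$ and its inverse preserve the diagonal matrices.
By G2, both act on the basis $M_k=M_k(\ez,\ldots,\ez)$ as stochastic matrices, and hence as permutations.
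Since $g_0$ is a unitary map, $\chi(M_k)$ is a projector of rank one.
It is also diagonal, so $\chi(M_k)=M_{\pi(k)}$ for a permutation $\pi$.

By Schur's lemma, $\chi(S_z^{(r)})=\kappa_rS_z^{(r)}$ with real $\kappa_r$.
Inserting $S_z^{(r)}=\sum_kk_rM_k$ gives $k_r=\kappa_r\,\pi(k)_r$ for all $k$.
Comparing the largest absolute values shows that $\kappa_r=\pm1$.
Hence $\chi$ agrees on all $M_k$ with $\Theta_E$, where $E=\{r:\kappa_r=-1\}$.
Both maps commute with rotations, and the rotated $M_k$ span all matrices. Therefore $\chi=\Theta_E$.

Finally, for $X\in\fg$ the map $\Theta_EX\Theta_E$ is obtained from $gXg^{-1}\in\fg$ by a unitary change of basis.
It is thus of the form Eq.~(\ref{hamiltonian}), and none of its patterns contains both signs.
A pattern of $X$ whose support met both $E$ and its complement would produce a pattern with both signs.
So $E$ is a union of clusters.

\begin{thebibliography}{99}
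\bibitem{SOC} H. De Raedt, M. I. Katsnelson, D. Willsch, and K. Michielsen,
``Separation of conditions as a prerequisite for quantum theory,'' Ann. Phys. \textbf{403}, 112 (2019), arXiv:1805.08583.
\bibitem{RAED15} H. De Raedt, M. I. Katsnelson, H. C. Donker, and K. Michielsen,
``Quantum theory as a description of robust experiments: Application to Stern-Gerlach and Einstein-Podolsky-Rosen-Bohm experiments,'' arXiv:1506.03373.
\bibitem{HARD01} L. Hardy, ``Quantum theory from five reasonable axioms,'' arXiv:quant-ph/0101012.
\bibitem{DAKI09} B. Daki\'c and \v{C}. Brukner, ``Quantum theory and beyond: Is entanglement special?,'' arXiv:0911.0695.
\bibitem{MASA11} Ll. Masanes and M. P. M\"uller, New J. Phys. \textbf{13}, 063001 (2011).
\bibitem{CHIR11} G. Chiribella, G. M. D'Ariano, and P. Perinotti, Phys. Rev. A \textbf{84}, 012311 (2011).
\bibitem{NAKA26} K. Nakahira, ``Two operational principles single out quantum theory,'' arXiv:2605.23217.
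\bibitem{ZHOU26} X. Zhou, ``Reconstructing finite-dimensional quantum statistics from natural probabilistic postulates,'' arXiv:2612.32878.
\bibitem{ENTR26} ``Entropic derivations of composition rule, spectrality, and quantum theory from intersubjective observables,'' arXiv:2612.11629.
\bibitem{DMEL26} L. J. Dmello, X. Xu, M.-O. Renou, and D. Gross,
``An operational characterization of finite-dimensional quantum theory,'' arXiv:2610.03694.
\bibitem{MULL13} M. P. M\"uller and Ll. Masanes, New J. Phys. \textbf{15}, 053040 (2013).
\bibitem{GALL17} T. D. Galley and Ll. Masanes, Quantum \textbf{1}, 15 (2017);
``How dynamics constrains probabilities in general probabilistic theories,'' arXiv:2002.05088.
\bibitem{ALOY23} A. Aloy, T. D. Galley, C. L. Jones, S. L. Ludescher, and M. P. M\"uller,
``Spin-bounded correlations: rotation boxes within and beyond quantum theory,'' arXiv:2312.09278.
\bibitem{TORR12} G. de la Torre, Ll. Masanes, A. J. Short, and M. P. M\"uller,
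``Deriving quantum theory from its local structure and reversibility,'' Phys. Rev. Lett. \textbf{109}, 090403 (2012), arXiv:1110.5482.
\bibitem{KADI65} R. V. Kadison, Topology \textbf{3}, Suppl. 2, 177 (1965).
\bibitem{DODO97} V. V. Dodonov and V. I. Man'ko, Phys. Lett. A \textbf{229}, 335 (1997).
\bibitem{MAJO32} E. Majorana, Nuovo Cimento \textbf{9}, 43 (1932); A. Meckler, Phys. Rev. \textbf{111}, 1447 (1958);
for a review see D. J. Siminovitch, arXiv:2208.12536.
\bibitem{BROC85} T. Br\"ocker and T. tom Dieck, \emph{Representations of Compact Lie Groups} (Springer, New York, 1985).
\bibitem{GLAE63} G. Glaeser, Ann. Inst. Fourier \textbf{13}, 203 (1963).
\bibitem{DALE07} D. D'Alessandro, \emph{Introduction to Quantum Control and Dynamics} (Chapman \& Hall/CRC, Boca Raton, 2007).
\bibitem{BRYL01} J.-L. Brylinski and R. Brylinski, ``Universal quantum gates,'' arXiv:quant-ph/0108062.
\bibitem{HOCH74} H. Hochstadt, Linear Algebra Appl. \textbf{8}, 435 (1974);
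C. de Boor and G. H. Golub, Linear Algebra Appl. \textbf{21}, 245 (1978).
\end{thebibliography}

\end{document}
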